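\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\fus}{\operatorname{fus}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cN}{\mathcal N}

\title{The fusion number of ribbon 2-knots is not computable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The fusion number of a ribbon 2-knot is the least number of tubes needed to build it from a trivial link. Equivalently, it is the least number of edges in a (word) labeled oriented tree that describes the knot. We show that the fusion number is not computable. Neither are the least number of local minima, the meridional rank, and the rank of the knot group. This holds even for LOTs of Coxeter type with a fixed underlying tree and free-by-cyclic groups. We also show that no algorithm finds the least rank of a ribbon disc group of a classical ribbon knot.
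\end{abstract}

\maketitle

\section{Introduction}

A ribbon 2-knot is made by joining the components of a trivial link of 2-spheres in $S^4$ with tubes. The pattern of tubes is recorded by a (word) labeled oriented tree, or LOT, from which one reads off a Wirtinger presentation of the knot group. For a long time the main question about these presentations was whether they are aspherical. Bartholdi, Ionin, Kuzminskiy and Mikhailov \cite{BIKM} have now proved Whitehead's asphericity conjecture. It follows from their work that all LOTs are aspherical and that their groups are locally indicable.

Another basic question is how many tubes a given ribbon 2-knot $S$ requires. This number is the fusion number $\fus(S)$. See Kanenobu-Marumoto \cite{KM}. The group of $S$ is generated by $\fus(S)+1$ meridians, so lower bounds come from its rank, the least number of generators. The rank can be estimated with elementary ideals or by mapping onto groups of known rank. Harlander and Rosebrock \cite{HR} introduced LOTs of Coxeter type for this purpose. Their groups map onto Coxeter groups, and if the Coxeter labels are large enough, a theorem of Carette-Weidmann \cite{CW} shows that the rank equals the number of vertices. In that case the fusion number is the number of edges. One would like to have a method that works for every LOT.

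We show that there is no such method. We find an integer $m$ and a computable sequence of LOTs $\Gamma_n$ of Coxeter type with the following property. If a certain program stops on input $n$, then the ribbon 2-knot of $\Gamma_n$ has fusion number $m$. If it does not, then the knot group cannot be generated by $m+1$ elements. See Theorem \ref{thm:main}. Thus no knot invariant that lies between the rank and $\fus+1$ is computable. In the last section we transfer the result to ribbon discs of classical knots.

Many problems about knots of dimension at least 3 are unsolvable because their groups can have unsolvable word problem. See Gonz\'alez-Acu\~na, Gordon and Simon \cite{GGS}. Our groups have finitely generated free commutator subgroup, so they are residually finite and their word problem is solvable. The rank is not computable for hyperbolic groups (Baumslag-Miller-Short \cite{BMS}), while it is computable for torsion-free hyperbolic Kleinian groups (Kapovich-Weidmann \cite{KW}). For mapping tori see Levitt-Metaftsis \cite{LM}. To reach the fusion number we need more than a statement about rank. The groups have to be LOT groups, the small generating sets have to consist of meridians, and they have to be realized by an isotopy of the knot.

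In Section \ref{sec:walk} we turn a program into a question about the orbits of one element of a right-angled Artin group. The closest earlier work here is that of Kazachkov \cite{Kaz}. He encodes counter machines in double cosets of two free subgroups and passes to subgroup membership by extending a centralizer. To stay among LOT groups we need one of the two subgroups to be cyclic. We achieve this by walking around the configuration tree, an idea that Lange, McKenzie and Tapp \cite{LMT} used for reversible computation. In Section \ref{sec:mer} we convert the orbit question into a question about generation by meridians. In Section \ref{sec:rank} we rule out all other small generating sets, adapting the graph minimization method of Arzhantseva-Ol'shanskii \cite{AO}.

\section{Labeled oriented trees and ribbon 2-knots}\label{sec:lots}

A {\em (word) labeled oriented tree} (LOT) is a finite oriented tree $\Gamma$ whose edges carry words in the vertices and their inverses. The group $G(\Gamma)$ is generated by the vertices, with a relation $yw=wz$ for every edge $y\stackrel{w}{\to}z$. We write $\phi\colon G(\Gamma)\to\Z$ for the homomorphism that sends each vertex to $1$. Its kernel is the commutator subgroup.

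Take an oriented trivial link of 2-spheres in $S^4$ with one component for every vertex. For every edge $y\stackrel{w}{\to}z$ attach a tube, compatible with the orientations, along an arc from $y$ to $z$ that represents $w$. The result is a ribbon 2-knot $S(\Gamma)$ with group $G(\Gamma)$, and the vertices are meridians. Every ribbon 2-knot $S$ arises in this way, and $\fus(S)$ is the least number of edges in a LOT $\Gamma$ with $S(\Gamma)$ isotopic to $S$. In particular
$$\rk G(\Gamma)\le \fus(S(\Gamma))+1 .$$
The following moves do not change $S(\Gamma)$ up to isotopy. See Marumoto \cite{Mar} and Boyle \cite{Boyle}.
\begin{enumerate}
\item[(M1)] Reverse an edge and invert its label.
\item[(M2)] Slide an edge $y\stackrel{w}{\to}y'$ along another edge $y'\stackrel{w'}{\to}z$, so that it becomes $y\stackrel{ww'}{\longrightarrow}z$.
\item[(M3)] Replace the label of an edge by a word that is equal to it modulo the relations of the other edges.
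\item[(M4)] Delete a vertex of valency 1 that occurs in no label, together with its edge.
\end{enumerate}
Move (M3) is a homotopy, and hence an isotopy, of an arc in the complement of the link obtained by omitting one tube.

\begin{defn} A LOT is of {\em Coxeter type} \cite{HR} if in the label of each edge all letters other than the two endpoints occur only with even exponents. We call a LOT {\em free-by-cyclic} if the commutator subgroup of its group is finitely generated and free.
\end{defn}

\begin{example}\label{ex:trefoil} The trefoil group $B=\langle \tau,\upsilon\ |\ \tau\upsilon\tau=\upsilon\tau\upsilon\rangle$ is the group of a free-by-cyclic LOT with one edge. Let $\beta=\tau\upsilon$ and $h=\beta^3$. Then $\beta\tau\beta^{-1}=\upsilon$, the element $h$ is central, and $\langle \tau,h\rangle\cong\Z^2$. The pure braid group $\langle\tau^2,\upsilon^2,h\rangle$ is the direct product of $\langle h\rangle$ and the free group on $\tau^2,\upsilon^2$. The homomorphism
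$$B\to PSL_2(\mathbb R),\qquad \tau\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad \upsilon\mapsto\begin{pmatrix}1&0\\-1&1\end{pmatrix}$$
kills $h$. It shows that $\tau^i\notin\langle \upsilon,h\rangle$ and $\upsilon^i\notin\langle\tau,h\rangle$ for $i\ne0$. We will use several copies $B_i$ of $B$ and write $\tau_i,\upsilon_i,\beta_i,h_i$ for their elements.
\end{example}

The next lemma describes two satellite constructions in terms of LOTs.

\begin{lemma}\label{lem:sat} Let $\Lambda$ be a free-by-cyclic LOT.
\begin{enumerate}
\item If $e\in G(\Lambda)$ and $\phi(e)\ne0$, then $G(\Lambda)*_{e=\tau}B$ is the group of a free-by-cyclic LOT that contains $\Lambda$.
\item Let $\sigma$ be a vertex of $\Lambda$. Replacing every letter in every label by its square gives a free-by-cyclic LOT of Coxeter type with group $G(\Lambda)*_{\sigma=t^2}\langle t\rangle$. The element $t$ is a vertex, and the squares of the vertices generate $G(\Lambda)$.
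\end{enumerate}
\end{lemma}

\noindent Proof. (1) Write $e$ as a word. For every vertex $y$ add a vertex $y'$ and an edge $y'\stackrel{ee'}{\longrightarrow}y$, where $e'$ is the word $e$ written in the new letters. Introduce the generator $\upsilon=e'$. The new edges say that $y'=(e\upsilon)y(e\upsilon)^{-1}$. After eliminating the $y'$, the relation $\upsilon=e'$ becomes $\upsilon=(e\upsilon)e(e\upsilon)^{-1}$, which is the relation of $B$.

(2) Let $\mathbf y$ be the tuple of vertices. The relations of $\Lambda$ are equivalent to relations $y=w_y(\mathbf y)^{-1}\sigma w_y(\mathbf y)$ for $y\ne\sigma$, where $w_y$ is read along the path from $\sigma$ to $y$. In the new LOT call the vertices $\bar y$, with $\bar\sigma=t$, and introduce generators $y=\bar y^2$. The relations become $\bar y=w_y(\mathbf y)^{-1}t\,w_y(\mathbf y)$. Eliminating the $\bar y\ne t$ leaves $\sigma=t^2$ and the relations of $\Lambda$.

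In both cases we have an amalgam over an infinite cyclic group on which $\phi\ne0$. So $\ker\phi$ acts on the Bass-Serre tree with finite quotient, trivial edge stabilizers, and finitely generated free vertex stabilizers. Hence it is finitely generated and free. \qed\\

We will show that subgroups are proper by constructing actions. All actions are on the right.

\begin{lemma}\label{lem:glue} Let $G=G_1*_CG_2$. Let $X$ be a $G_1$-set and $Y$ a $G_2$-set. Suppose that $X\cap Y$ is $C$-invariant in both, and that the two actions of $C$ on it agree. Then $X\cup Y$ lies in a $G$-set whose action extends the two given ones.
\end{lemma}

\noindent Proof. The $C$-set $X-Y$ embeds in the induced $G_2$-set $(X-Y)\times_CG_2$. Adding this set to $Y$ gives a $G_2$-set $Y_1$ that contains $X$. In the same way $Y_1$ lies in a $G_1$-set $X_1$ that extends $X$. Continue and take the union. \qed

\section{Walking around a computation}\label{sec:walk}

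A finite list of positive rational numbers defines a partial function $f$ on $\Z$. We put $f(n)=qn$, where $q$ is the first number on the list for which $qn$ is an integer. If there is none, then $f(n)$ is undefined. We say that $n$ {\em stops} if the sequence $n,f(n),f^2(n),\dots$ is finite.

\begin{thm}[Conway \cite{Conway}]\label{thm:conway} There is a list for which the set of positive integers that stop is not recursive.
\end{thm}

Consider the right-angled Artin group
$$A=\langle a,b,c,d\ |\ [a,b],\ [b,c],\ [c,d]\rangle$$
and its element $x=ad$.

\begin{prop}\label{prop:orbit} There are a finitely generated subgroup $H\le A$, an element $w\in A$, and a recursively enumerable, non-recursive set $\cN$ of non-negative integers with the following properties.
\begin{enumerate}
\item $H$ contains $b^ic^{-1}$ for some $i\ge1$.
\item If $n\in\cN$, then $Hb^n$ and $Hwb^n$ lie in the same $x$-orbit of $H\backslash A$.
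\item If $n\ge0$ and $n\notin\cN$, then they lie in different $x$-orbits, and both orbits are infinite.
\end{enumerate}
\end{prop}

\noindent Proof. Multiply every number on Conway's list by a prime that is larger than all the denominators. This does not change which integers stop, and now $f(n)>n$ whenever $n>0$ and $f(n)$ is defined. Let $P$ be the product of the denominators. Whether $f(n)$ is defined, and which multiplier $q$ is used, depends only on $n$ modulo $P$. Let $M>0$ be a common multiple of $P$ and all the integers $qP$.

Define a graph with vertex set $\Z\times\{+,-\}$. If $f(n)$ is defined, join $(n,\epsilon)$ to $(f(n),\epsilon)$ for both signs $\epsilon$. Otherwise join $(n,+)$ to $(n,-)$. Let $\Omega$ be the set of half-edges. Every vertex $(n,\epsilon)$ has one {\em outgoing} half-edge $[n,\epsilon]$, which belongs to the edge just assigned to $n$. If $f(n)$ is defined, the other half $[n,\epsilon]^*$ of that edge is located at $(f(n),\epsilon)$. We say that its {\em type} is the residue of $n$ modulo $P$. The outgoing half-edges form one more type. A vertex has at most one half-edge of each type, and the same types occur at $(n,\epsilon)$ and at $(n+M,\epsilon)$.

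Fix a cyclic order on the types and define four permutations of $\Omega$.
\begin{itemize}
\item $a$ interchanges the two halves of every edge.
\item $b$ sends $[n,\epsilon]$ to $[n+P,\epsilon]$, and $[n,\epsilon]^*$ to $[n+P,\epsilon]^*$.
\item $c$ sends a half-edge at $(n,\epsilon)$ to the half-edge of the same type at $(n+M,\epsilon)$.
\item $d$ sends a half-edge to the next one at the same vertex.
\end{itemize}
Then $a$ commutes with $b$, and $c$ commutes with $d$. Both $b$ and $c$ preserve types. On each type $c$ is a power of $b$, namely $b^{M/P}$ or $b^{M/(qP)}$. So $A$ acts on $\Omega$, and each of $b$ and $c$ has only finitely many orbits.

Consider a component of the graph that is a tree. An $x$-orbit in it describes a walk: cross an edge, turn to the next edge, and repeat. If the orbit is finite, the walk is closed, so it crosses each of its edges in both directions. The orbit is then invariant under $a$, hence under $d$, and so it contains all half-edges of the component. Thus a finite tree carries a single $x$-orbit, and in an infinite tree all $x$-orbits are infinite.

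Let $n>0$. Since $f$ increases positive integers, the component of $(n,\epsilon)$ is a tree. If $n$ stops, this tree contains both $(n,+)$ and $(n,-)$. It is finite, because the integers in it are positive and bounded by the last term of the sequence $n,f(n),\dots$. If $n$ does not stop, then $(n,+)$ and $(n,-)$ lie in different components, and both are infinite.

Choose $n_0$ with $1\le n_0\le P$ so that $\cN=\{n\ge0\ |\ n_0+Pn \mbox{ stops}\}$ is not recursive. Let $H$ be the stabilizer of $[n_0,+]$. We have $[n_0,\epsilon]b^n=[n_0+Pn,\epsilon]$. Since $\cN$ is not empty, there is a $w\in A$ with $[n_0,+]w=[n_0,-]$. This gives (2) and (3), and (1) holds with $i=M/P$.

Finally, $A$ is an HNN extension of $\langle b,c\rangle\cong\Z^2$ with two stable letters and edge groups $\langle b\rangle$ and $\langle c\rangle$. Since $b$ and $c$ have finitely many orbits in $H\backslash A$, the group $H$ acts on the Bass-Serre tree with finite quotient. Its vertex stabilizers embed in $\Z^2$. So $H$ is finitely generated. \qed\\

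We fix $H$, $w$ and $\cN$ for the rest of the paper.

\section{Generating LOT groups by meridians}\label{sec:mer}

Let $J=B_1*_{\tau_1=\tau_2}B_2$ and $\mu=\tau_1$. By Example \ref{ex:trefoil} the subgroups $\langle\upsilon_1^2,h_1,\mu^2\rangle$ and $\langle\mu^2,h_2\rangle$ both meet $\langle\mu\rangle$ in $\langle\mu^2\rangle$. So they generate their amalgam over $\langle\mu^2\rangle$, and we can regard $A$ as a subgroup of $J$ via
$$a=\upsilon_1^2,\qquad b=h_1,\qquad c=\mu^2,\qquad d=h_2 .$$
We have $\phi(x)=8$. By Lemma \ref{lem:sat} the group
$$L_1=J*_{x=\tau_3}B_3$$
is the group of a free-by-cyclic LOT with vertex $\mu$.

\begin{lemma}\label{lem:gen} There are fixed elements $e_1,\dots,e_r\in L_1$ with $\phi(e_j)\ne0$, and elements $\lambda_1,\dots,\lambda_r,\xi\in L_1$ computable from $n$, so that $E=\langle\lambda_1e_1\lambda_1^{-1},\dots,\lambda_re_r\lambda_r^{-1}\rangle$ satisfies:
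\begin{enumerate}
\item if $n\in\cN$, then $E=L_1$;
\item if $n\notin\cN$, then $E\cap\xi\langle e_j\rangle\xi^{-1}=1$ for all $j$.
\end{enumerate}
\end{lemma}

\noindent Proof. In this proof we drop the subscript 3. Let $p=b^n$, $q=wb^n$, and
$$E=\langle\, H,\ \ php^{-1},\ \ qh\tau q^{-1},\ \ (p\beta) J(p\beta)^{-1}\,\rangle,\qquad \xi=q\beta .$$
Since $\phi(b^ic^{-1})=6i-2\ne0$, the group $H$ has a finite generating set on which $\phi$ does not vanish. Let the $e_j$ be these generators, the elements $h$ and $h\tau$, and the generators $\mu,\upsilon_1,\upsilon_2$ of $J$. The corresponding $\lambda_j$ are $1$, $p$, $q$ and $p\beta$.

(1) We have $q\in Hp\langle x\rangle$, and $x=\tau$ commutes with $h\tau$. So $p^{-1}Ep$ contains $h\tau$ as well as $h$, and hence $\tau$. It also contains $\beta x\beta^{-1}=\upsilon$. Thus it contains $B$, and then also $J$.

(2) Let $U=\langle\upsilon,h\rangle$ and $U'=\langle h\tau\rangle$. Consider the $J$-set and the $B$-set
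$$X=(H\backslash J)\sqcup\{*\}\sqcup J,\qquad Y=(U\backslash B)\sqcup(U'\backslash B).$$
The points $Hp,\ *,\ Hq,\ 1$ of $X$ lie in four different $x$-orbits. The second is a fixed point and the other orbits are infinite. By Example \ref{ex:trefoil} the same is true for the points $U,\ U\beta,\ U',\ U'\beta$ of $Y$ and their $\tau$-orbits. Identify these points in the given order, along with their orbits. By Lemma \ref{lem:glue} we obtain an $L_1$-set.

Each of the generators of $E$ fixes the point $H$. The element $\xi$ takes this point to $1=U'\beta$. The stabilizer of the latter in $J$ is trivial. Its stabilizer in $B$ is $\beta^{-1}U'\beta$, which contains no non-trivial power of $h$ or $h\tau$. So no non-trivial element of $\xi\langle e_j\rangle\xi^{-1}$ fixes $H$. \qed\\

The generators of $E$ need not be meridians. We repair this by attaching a trefoil group along each $e_j$. Its center commutes with $e_j$, so $e_j$ lies in a second conjugate of $L_1$, and that conjugate is generated by meridians.

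For an element $t$ of infinite order in a group $L$ and a subgroup $T\le L$ we consider the condition
\begin{equation}\label{eq:comm}
\mbox{if $g\in L$ and $gt^ig^{-1}=t^j$ for some $i,j\ne0$, then $g\in T$.}
\end{equation}
It implies that $t\in T$.

\begin{prop}\label{prop:gap} There are a free-by-cyclic LOT $\Lambda$ of Coxeter type with group $L$, a vertex $t$, a subgroup $T\le L$ satisfying \eqref{eq:comm}, and an integer $k$ with the following property. From $n$ one can compute words $g_1,\dots,g_k$ in the squares of the vertices so that:
\begin{enumerate}
\item if $n\in\cN$, then $\langle g_1tg_1^{-1},\dots,g_ktg_k^{-1}\rangle=L$;
\item if $n\notin\cN$, then $\langle T,g_1,\dots,g_k\rangle\ne L$.
\end{enumerate}
\end{prop}

\noindent Proof. Let $L_2$ be obtained from $L_1$ by attaching copies $B'_1,\dots,B'_r$ of $B$ along $e_j=\tau'_j$. Let
$$T=B_0*_{\tau_0=t^2}\langle t\rangle,\qquad L=T*_{h_0=\mu}L_2 .$$
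We can build $L$ from $B_0$ by attaching $B_1,B_2,B_3,B'_1,\dots,B'_r$ as in Lemma \ref{lem:sat}(1), and then $\langle t\rangle$ as in Lemma \ref{lem:sat}(2). This gives $\Lambda$. The elements of $B_0$ and $L_2$ are words in the squares of the vertices.

The homomorphism of Example \ref{ex:trefoil} extends to $T$, with $t\mapsto\left(\begin{smallmatrix}1&1/2\\0&1\end{smallmatrix}\right)$. So no non-trivial power of $t$ is conjugate in $T$ to a power of $h_0$. Such a power of $t$ therefore fixes only the vertex $T$ in the Bass-Serre tree of $T*_{h_0=\mu}L_2$. This proves \eqref{eq:comm}.

Put $\gamma_j=\lambda_jh'_j$ and $\gamma_{r+j}=\xi\beta'_j$ for $j=1,\dots,r$. Fix a finite set of elements $\kappa\in L_1$ so that the $\kappa\mu\kappa^{-1}$ generate $L_1$. Let $g_1,\dots,g_k$ be the elements
$$\gamma_1^{-1}\gamma_i\,\kappa\,\theta,\qquad 1\le i\le 2r,\quad \theta\in\{1,\beta_0\},$$
where $\kappa$ runs through this set.

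(1) The subgroup generated by the $\gamma_iL_1\gamma_i^{-1}$ contains $\gamma_je_j\gamma_j^{-1}=\lambda_je_j\lambda_j^{-1}$ for $j\le r$. So it contains $E=L_1$. It also contains $\gamma_{r+j}e_j\gamma_{r+j}^{-1}=\xi\upsilon'_j\xi^{-1}$. Hence it is $L_2$. Now $t$ and $\beta_0t\beta_0^{-1}$ generate $T$, and $\mu\in T$. So the group generated by the $g_ltg_l^{-1}$ contains $\gamma_1^{-1}L_2\gamma_1=L_2$. It also contains a conjugate of $T$ by an element of $L_2$, and so it is $L$.

(2) Consider the $L_1$-set $(E\backslash L_1)\sqcup\{o\}$. The element $e_j$ fixes $o$ and $E\lambda_j$. By Lemma \ref{lem:gen}(2) the $e_j$-orbit of $E\xi$ is infinite. In the $B$-set $\langle\tau\rangle\backslash B$ the element $\tau$ fixes the two points $\langle\tau\rangle$ and $\langle\tau\rangle h^{-1}$, and the $\tau$-orbit of $\langle\tau\rangle\beta^{-1}$ is infinite. For each $j$ in turn take a copy of this set for $B'_j$, match the three points and their orbits in the given order, and apply Lemma \ref{lem:glue}.

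In the resulting $L_2$-set every $\gamma_i$ takes the point $E$ to $o$. So the stabilizer $V$ of $o$ is a proper subgroup of $L_2$ that contains $L_1$ and all $\gamma_1^{-1}\gamma_i$. The group $\langle T,g_1,\dots,g_k\rangle$ lies in $T*_{h_0=\mu}V$, which is a proper subgroup of $L$. \qed

\section{A lower bound for the rank}\label{sec:rank}

In this section $L$ is any group, $t\in L$ has infinite order, and $T\le L$ satisfies \eqref{eq:comm}. Let $m\ge1$ and $N=10^5m^3$. For $1\le l\le m$ and $1\le i\le N$ put
$$p_{l,i}=2(l-1)N+2i,\qquad q_{l,i}=4mN+2-p_{l,i}.$$
These are $2mN$ different positive even integers. Given non-trivial elements $g_1,\dots,g_m\in L$, consider the following elements of the free product $\Phi=L*\langle u_1\rangle*\dots*\langle u_m\rangle$:
$$\rho_l=\Big(\prod_{i=1}^N t^{p_{l,i}}\,u_{l+i}\,t^{q_{l,i}}\,u_{l+i}^{-1}\Big)\,g_l\,u_l^{-1},\qquad l=1,\dots,m .$$
The subscripts of the $u$'s are read modulo $m$. Let $G=\Phi/\langle\langle\rho_1,\dots,\rho_m\rangle\rangle$.

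Each $\rho_l$ is cyclically reduced and has $4N+2$ syllables, of which every second one lies in $L$. We call the syllables $t^{\pm p_{l,i}}$ and $t^{\pm q_{l,i}}$ of $\rho_l^{\pm1}$ {\em regular}. A word $v$ is {\em long} if some cyclic permutation of some $\rho_l^{\pm1}$ is, syllable by syllable, of the form $vv'$, where $v'$ has at least 1 and at most 30 syllables.

\begin{lemma}\label{lem:sc}\
\begin{enumerate}
\item A sequence of six syllables occurs in at most one position in the cyclic words $\rho_l^{\pm1}$.
\item The normal form of a non-trivial element of $\ker(\Phi\to G)$ contains a long word that does not involve its last syllable. In particular $L$ embeds in $G$.
\end{enumerate}
\end{lemma}

\noindent Proof. Six consecutive syllables include three from $L$, and at most one of these is not regular. Given two occurrences, some syllable is therefore regular in both. Its value determines the position. This proves (1).

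It follows that pieces have at most seven syllables. So the symmetrized set of relators satisfies the condition $C'(\lambda)$ over $\Phi$, with $\lambda=8/(4N+2)<1/6$. By Greendlinger's lemma for free products (Lyndon-Schupp \cite{LS}, Chapter V, Theorem 9.3), a non-trivial element of the kernel contains more than $(1-3\lambda)(4N+2)=(4N+2)-24$ consecutive syllables of a cyclic permutation of some $\rho_l^{\pm1}$. Omit the first and the last of them. \qed

\begin{prop}\label{prop:rank} We have $\rk G\ge m+1$. If equality holds, then $L=\langle T,g_1,\dots,g_m\rangle$.
\end{prop}

\noindent Proof. Assume $\rk G\le m+1$. We consider finite connected graphs $\Theta$ in which every edge has a {\em color}, which is one of the $m+1$ factors of $\Phi$, and a label in that factor. Reversing an edge inverts its label. A {\em block} is a component of the subgraph formed by the edges of one color. A {\em junction} is a vertex that lies in more than one block. We call $\Theta$ a {\em carrier} if $b_1(\Theta)\le\rk G$ and the labels of the closed paths at a vertex represent all elements of $G$. A generating set of minimal size gives a carrier. Choose a carrier $\Theta$ with the fewest junctions, and among those one with the fewest edges.

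\medskip\noindent{\em Step 1. A long word can be read in $\Theta$.}
A path in a block between different junctions $y,y'$ has non-trivial label. Otherwise we could detach the edges of the other colors from $y'$ and attach them at $y$. This gives a carrier with fewer junctions.

Choose a base vertex, which we take to be a junction if there is one. Let $U\le\Phi$ be the group of labels of closed paths at that vertex. Some element of $U$ contains a long word $v$ in its normal form. This is clear if $U=\Phi$. If not, some element $g$ of a factor is not in $U$. Since $U$ maps onto $G$, there is a $u\in U$ so that $ug^{-1}$ is a non-trivial element of $\ker(\Phi\to G)$. By Lemma \ref{lem:sc}(2) the normal form of $u$ contains a long word.

In particular $\Theta$ has junctions. Divide a closed path at the base vertex into maximal segments of one color. A segment with trivial label is closed and can be omitted. Repeating this we arrive at a path whose segments spell the normal form. So there are junctions $y_0,\dots,y_\ell$ such that the $i$-th syllable of $v$ is the label of a path from $y_{i-1}$ to $y_i$ within one block.

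\medskip\noindent{\em Step 2. There are at most $306m$ different junctions among the $y_i$.}
Let $\Delta$ be the bipartite incidence graph of junctions and blocks. Counting Euler characteristics gives
$$\sum_{Q}\big(\val(Q)-2+2b_1(Q)\big)=-2\chi(\Theta)\le2m,$$
where $Q$ runs over the vertices of $\Delta$. Call $Q$ {\em plain} if $\val(Q)=2$ and $b_1(Q)=0$. No block of valency 1 is a tree, since we could delete it. So every vertex that is not plain contributes at least $\val(Q)/3$ to the sum. The valencies of these vertices therefore add up to at most $6m$.

The path for $v$ defines a walk in $\Delta$. This walk does not turn back at a plain vertex, because syllables are non-trivial and consecutive syllables have different colors. We claim that in the course of any 50 consecutive syllables it meets a vertex that is not plain.

Suppose that the walk is plain from $y_i$ to $y_{i+50}$. Let $\sigma$ be its part from $y_{i+7}$ to $y_{i+43}$. Then the whole walk visits each vertex of $\sigma$ only once. Indeed, just before or just after a second visit it would have to follow the plain stretch, in one direction or the other, for six syllables. This contradicts Lemma \ref{lem:sc}(1). So the blocks of $\sigma$ form a tree that meets the rest of $\Theta$ only in $y_{i+7}$ and $y_{i+43}$, and the rest of the path for $v$ uses none of its edges.

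Remove this tree, except for these two vertices, and add an arc labeled $v'$ from $y_\ell$ to $y_0$. The Euler characteristic does not change. Since $vv'=1$ in $G$, a passage through the tree can be replaced by a detour over the new arc that has the same value in $G$. So we again have a carrier. We have removed at least 35 junctions and added at most 29. This contradiction proves the claim.

Every $y_i$ therefore lies on a reduced path in $\Delta$ of length at most 100 that starts at a vertex which is not plain and continues through plain vertices. There are at most $6m$ maximal such paths, and each contains at most 51 junctions.

\medskip\noindent{\em Step 3. Periodic junctions.}
Call a junction {\em periodic} if it is the base point of a closed path of color $L$ whose label is a non-trivial power of $t$. The regular syllables of $v$ are different powers of $t$. If two of them are read between the same ordered pair of junctions, then both junctions are periodic. So by Step 2 all but at most $(306m)^2$ regular syllables of $v$ begin and end at periodic junctions.

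For each $j$ the word $v$ has at least $2N/m-30$ syllables $u_j^{\pm1}$. At most four of them are next to $g_l^{\pm1}$ or at an end of $v$. Since
$$2N/m-34>2(306m)^2,$$
there is a path $\alpha_j$ of color $\langle u_j\rangle$ with label $u_j^{\pm1}$ whose endpoints are both periodic.

\medskip\noindent{\em Step 4. The shape of $\Theta$.}
Let $\Theta_0$ be the union of the blocks of color $L$ that contain an endpoint of some $\alpha_j$. None of them is a tree, so $\chi(\Theta_0)\le0$. Let $\Theta_j$ be the union of $\Theta_{j-1}$ and the image of $\alpha_j$. This image is connected and meets $\Theta_{j-1}$ in a set of vertices that includes the endpoints of $\alpha_j$. If the endpoints coincide, the image is not a tree. Thus $\chi(\Theta_j)\le\chi(\Theta_{j-1})-1$, and
$$-m\le1-\rk G\le\chi(\Theta)\le\chi(\Theta_m)\le-m .$$
So we have equality throughout, and $\rk G=m+1$. Moreover, $\Theta_m$ is a deformation retract of $\Theta$, every block in $\Theta_0$ has infinite cyclic fundamental group, and the image of $\alpha_j$ meets $\Theta_{j-1}$ only in its endpoints. Hence a path in $\Theta_m$ can change color only at periodic junctions.

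Let $g$ be the label of a path in a block of $\Theta_0$ between periodic junctions. At its initial point this block has closed paths labeled $t^i$ and $gt^jg^{-1}$, with $i,j\ne0$. Since the fundamental group of the block is cyclic, they have a common non-trivial power. By \eqref{eq:comm} we have $g\in T$. It follows that $G$ is generated by $T$ and $u_1,\dots,u_m$.

Let $L_0=\langle T,g_1,\dots,g_m\rangle$, and define $G_0$ like $G$, with $L_0$ in place of $L$. By Lemma \ref{lem:sc}(2) the group $L_0$ embeds in $G_0$, so $G=L*_{L_0}G_0$. We have just seen that $G_0=G$. Therefore $L_0=L$. \qed

\section{The question of computability}

\begin{thm}\label{thm:main} For every sufficiently large $m$ there is a computable sequence $\Gamma_0,\Gamma_1,\dots$ of free-by-cyclic LOTs of Coxeter type, all with the same underlying tree, so that:
\begin{enumerate}
\item if $n\in\cN$, then $\fus(S(\Gamma_n))=m$ and $\rk G(\Gamma_n)=m+1$;
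\item if $n\notin\cN$, then $\fus(S(\Gamma_n))\ge m+1$ and $\rk G(\Gamma_n)\ge m+2$.
\end{enumerate}
In particular, no algorithm decides whether a ribbon 2-knot has fusion number at most $m$.
\end{thm}

\noindent Proof. Take $\Lambda$, $L$, $t$, $T$ and $g_1,\dots,g_k$ from Proposition \ref{prop:gap}. Let $t,y_1,\dots,y_\nu$ be the vertices of $\Lambda$, and let $m\ge k+\nu$. Put $g_l=1$ for $k<l\le m$. With the notation of Section \ref{sec:rank} let $s=N(4mN+2)$. Multiply each $g_l$ on the right by an even power of $t$ so that $\phi(g_l)=-s$. This changes neither $g_ltg_l^{-1}$ nor $\langle T,g_1,\dots,g_m\rangle$, and it makes $g_l$ non-trivial.

We obtain $\Gamma_n$ from $\Lambda$ by adding vertices $z_1,\dots,z_m$ and edges
$$\varepsilon_l=\big(z_l\stackrel{v_lg_l}{\longrightarrow}t\big),\qquad\mbox{where}\quad v_l=\prod_{i=1}^Nt^{p_{l,i}}z_{l+i}^{q_{l,i}} .$$
All exponents are even, so $\Gamma_n$ is of Coxeter type. Introduce generators $u_l=v_lg_l$ and eliminate $z_l=u_ltu_l^{-1}$. This shows that $G(\Gamma_n)$ is the group $G$ of Section \ref{sec:rank}.

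We check that $\Gamma_n$ is free-by-cyclic. Note that $\phi(u_l)=0$. The kernel of $\phi$ on $\Phi$ is the free product of $[L,L]$ and the free group on the $u_{l,i}=t^iu_lt^{-i}$, $i\in\Z$. The relator $t^i\rho_lt^{-i}$ contains $u_{l,i}$ once and $u_{l,i+s}$ once, the latter because $m$ divides $N$. All other $u$'s in it have second subscript strictly between $i$ and $i+s$. We use this relator to eliminate $u_{l,i+s}$ if $i\ge0$, and $u_{l,i}$ if $i<0$. So $[G,G]$ is the free product of $[L,L]$ and the free group on the $u_{l,i}$ with $0\le i<s$.

By Propositions \ref{prop:gap}(2) and \ref{prop:rank} we have $\rk G\ge m+1$, with strict inequality if $n\notin\cN$. This proves (2). For (1) it remains to transform $\Gamma_n$ into a LOT with $m$ edges when $n\in\cN$.

The relation of $\varepsilon_l$ says that $g_ltg_l^{-1}=v_l^{-1}z_lv_l$. So by Proposition \ref{prop:gap}(1) each $y_i$ is equal to a word in $t,z_1,\dots,z_m$ modulo the relations of $\Lambda$ and of $\varepsilon_1,\dots,\varepsilon_k$. For $i=1,\dots,\nu$ slide the end of $\varepsilon_{k+i}$ along $\Lambda$ from $t$ to $y_i$. By (M3) we can replace its label by a word $w_i$ in $t,z_1,\dots,z_m$. These $\nu$ edges now say that $y_i=w_i^{-1}z_{k+i}w_i$. Using them and (M3) we remove the letters $y_1,\dots,y_\nu$ from all other labels. Finally, we slide all other edge ends at $y_i$ along $\varepsilon_{k+i}$ to $z_{k+i}$, and delete $y_i$ by (M4). What remains is a LOT for $S(\Gamma_n)$ with vertices $t,z_1,\dots,z_m$. \qed

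\begin{cor} None of the following invariants of a ribbon 2-knot can be computed from a LOT: the fusion number, the least number of local minima in a Morse position in $\mathbb R^4$, the least number of meridians that generate the knot group, and the rank of the knot group.
\end{cor}

\noindent Proof. A ribbon 2-knot with $m$ tubes has a Morse position with $m+1$ local minima. In any Morse position the meridians at the local minima generate the group. So the last three invariants lie between the rank and $\fus+1$. For $S(\Gamma_n)$ each of them equals $m+1$ if and only if $n\in\cN$. \qed

\begin{remark} The complement of $\cN$ is not recursively enumerable. So any effective supply of lower bounds for the fusion number fails to be sharp for infinitely many $n$. This applies, for example, to the bounds from all finite quotients together with those from the Coxeter quotients used in \cite{HR}.
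\end{remark}

\section{Last words about classical knots}

A LOT $\Gamma$ also describes ribbon knots in $S^3$. Join the components of a trivial link by bands that follow the edge words. The resulting knot bounds a ribbon disc in the 4-ball whose complement has group $G(\Gamma)$. The knot may bound other ribbon discs, with other groups. We control these by tying knots into the bands, using the signature methods of Cochran-Orr-Teichner \cite{COT} and Cochran-Harvey-Leidy \cite{CHL}.

Write $M_K$ for the 0-surgery on a knot $K$, and $\rho(M_K,\psi)$ for the von Neumann $\rho$-invariant of a homomorphism $\psi$ defined on $\pi_1(M_K)$. Let $\rho_0(K)$ be its value for the abelianization. It is additive under connected sum and equals $\pm4/3$ for a trefoil. We need three results. In (a) and (b) the target of $\psi$ is poly-(torsion-free abelian).
\begin{enumerate}
\item[(a)] If $\psi$ extends over the complement of a slice disc for $K$, then $\rho(M_K,\psi)=0$. See \cite{COT}, Theorem 4.2.
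\item[(b)] Let $\eta_1,\dots,\eta_r$ be a trivial link in $S^3$, disjoint from a knot $R$. Let $K$ be obtained by replacing a neighborhood of each $\eta_i$ by the exterior of a knot $C$, interchanging meridians and longitudes. Suppose that $\psi$ has abelian image on each of these exteriors. Then $\rho(M_K,\psi)=\rho(M_R,\psi_R)+j\rho_0(C)$ for some homomorphism $\psi_R$, where $j$ is the number of exteriors on which $\psi$ is non-trivial. See \cite{CHL}, Lemma 2.3.
\item[(c)] If $R$ has a diagram with $c$ crossings, then $|\rho(M_R,\psi)|\le 69713280\,c$ for all $\psi$. See Cha \cite{Cha}.
\end{enumerate}

\begin{prop}\label{prop:rigid} From a free-by-cyclic LOT $\Gamma$ one can compute a ribbon knot $K\subset S^3$ that bounds a ribbon disc with group $G(\Gamma)$, and so that the group of every ribbon disc for $K$ maps onto $G(\Gamma)$.
\end{prop}

\noindent Proof. Let $G=G(\Gamma)$. Draw a ribbon knot $R$ for $\Gamma$, and let $\eta_1,\dots,\eta_r$ be small loops around its bands. Let $C$ be a sum of trefoils for which $|\rho_0(C)|$ exceeds the bound in (c), and form $K$ as in (b). This ties $C$ into every band and does not change the edge words. So $K$ bounds a ribbon disc with group $G$. The exterior of this disc is built on that of $K$ from 2-handles along the loops around the bands and from 3-handles. So $G$ is obtained from $\pi_1(S^3-K)$ by killing the groups of the $r$ copies of the exterior of $C$.

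Let $\pi$ be the group of any ribbon disc for $K$. It is a quotient of $\pi_1(S^3-K)$. Let $\pi=\pi^{(0)}\ge\pi^{(1)}\ge\cdots$ be its rational derived series, so that $\pi^{(i)}/\pi^{(i+1)}$ is the largest torsion-free abelian quotient of $\pi^{(i)}$. Let $\pi^{(\omega)}$ be the intersection of this series. Suppose that the groups of the $r$ exteriors map into $\pi^{(i)}$. Then their images under $\psi\colon\pi_1(M_K)\to\pi/\pi^{(i+1)}$ are abelian. By (a) and (b) we have $\rho(M_R,\psi_R)+j\rho_0(C)=0$, and the choice of $C$ forces $j=0$. So they map into $\pi^{(i+1)}$. By induction they map into $\pi^{(\omega)}$, and we get an epimorphism
$$\theta\colon G\to\pi/\pi^{(\omega)}.$$

We show that $\theta$ is injective. It is an isomorphism on abelianizations, so we may restrict it to the free group $F=[G,G]$. Lift this restriction to $\tilde\theta\colon F\to\pi^{(1)}$. Then $\tilde\theta$ is onto on $H_1(-;\Q)$. By duality, for any ribbon disc for $K$ the first Betti number of the commutator subgroup is half the degree of the Alexander polynomial of $K$. So $\tilde\theta$ is an isomorphism on $H_1(-;\Q)$. Also $H_2(\pi^{(1)};\Q)=0$, because $\pi$ is the group of a finite 2-complex with the homology of a circle, and the infinite cyclic cover of such a complex has no second homology.

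By Stallings' theorem (\cite{Stallings}, Theorem 7.3), $\tilde\theta$ induces injections on the quotients by all terms of the rational lower central series. For $\pi^{(1)}$ these terms contain $\pi^{(\omega)}$, and for $F$ they intersect trivially. So $\theta$ is an isomorphism, and $\pi$ maps onto $G$. \qed

\begin{thm} No algorithm computes, from a diagram of a ribbon knot $K\subset S^3$, the least rank of the group of a ribbon disc for $K$.
\end{thm}

\noindent Proof. Apply Proposition \ref{prop:rigid} to the LOTs $\Gamma_n$ of Theorem \ref{thm:main}. The least rank for the resulting knot is $\rk G(\Gamma_n)$. \qed\\

Our arguments do not decide whether the fusion number of classical ribbon knots is computable, because move (M3) can change the classical knot. Also, the number $m$ in Theorem \ref{thm:main} is very large. We do not know whether one can recognize ribbon 2-knots of fusion number 1, or decide whether a LOT group is a 1-relator group.

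\end{document}
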